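\documentclass[a4paper, 11pt]{amsart}

\title{Guillotine cuts for boxes in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

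\begin{document}

\begin{abstract}
For every $d\geq 3$, we construct $n$ disjoint axis-parallel boxes in $\R^d$ of which guillotine cuts can separate only $O(n(\log\log n/\log n)^{\lfloor (d-1)/2\rfloor})$. Consequently, the power of $\log n$ that is lost in the cutting problem of Pach and Tardos grows linearly with the dimension. We obtain a larger exponent for weighted boxes in even dimensions, and prove a matching separation theorem for a class of families that contains our unweighted examples.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textit{guillotine cut} divides a piece of space in two along a hyperplane. Given finitely many disjoint objects, one may cut space, then cut each of the two pieces, and so on, until no piece contains more than one intact object. The objects that are hit by a cut are lost. How many can always be saved?

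Urrutia asked whether a constant fraction of any family of disjoint convex sets in the plane can be saved. Pach and Tardos \cite{PachTardos} showed that this fails already for segments. For $n$ axis-parallel rectangles, they proved that a fraction $\Omega(1/\log n)$ can be saved, and they raised the question whether the logarithm can be removed. Abed et al.\ \cite{Abed} removed it for squares, also in the presence of weights, and showed that such bounds lead to approximation algorithms for independent sets of rectangles. The constant for squares was improved in \cite{KhanPittu}, \cite{Chalermsook} and \cite{deBerg}. For recent work on general rectangles in the plane, we refer to Gajjala, Raman and Ray \cite{GRR}.

This paper is about the same problem for axis-parallel boxes in $\R^d$ and axis-parallel cuts. Write $f_d(n)$ for the largest fraction that can be saved in every family of $n$ disjoint boxes. Similarly, write $g_d(n)$ for the largest fraction of the total weight that can always be saved when the boxes carry non-negative weights. The halving argument behind the planar bound can be applied to one coordinate after another, and gives
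\begin{equation}\label{eq.halving}
f_d(n)\ \geq\ g_d(n)\ \geq\ (1+\log_2 n)^{-(d-1)}.
\end{equation}
Thus it pays one logarithm for each new dimension. The higher-dimensional form of the question of Pach and Tardos is how much of this is necessary. Can a constant fraction be saved? If not, does some fixed power of $\log n$ suffice in all dimensions? Note that an example in one particular dimension cannot answer the second question.

We answer both questions negatively. About half of the logarithms in \eqref{eq.halving} are unavoidable:

\begin{thmintro}\label{thm.main}
For every fixed $d\geq 3$, we have
\[
f_d(n)=O\left(\Bigl(\frac{\log\log n}{\log n}\Bigr)^{\lfloor (d-1)/2\rfloor}\right).
\]
\end{thmintro}

\noindent Hence the optimal exponent of $\log n$ lies between $\lfloor (d-1)/2\rfloor$ and $d-1$, and is of order $d$. We are not aware of an earlier bound on this exponent that tends to infinity with $d$.

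The examples are explicit, and they are built from dyadic boxes of equal volume. Such a box is described by $d$ words, the initial digits of its coordinates. A cutting procedure has to read these words letter by letter, and it destroys the box if it reads beyond the end of one of them. We mark the ends of the words with the shares of a threshold secret sharing scheme of Shamir \cite{Shamir}. Any $\lceil d/2\rceil$ of the marks can be recognized together, and this makes the boxes disjoint. Fewer marks look like random letters, so that the procedure has to guess the lengths of $\lceil d/2\rceil-1$ words.

In even dimensions, this construction does no better than in the dimension below. For weighted boxes, we can make use of the additional coordinate by running the construction in several rounds:

\begin{thmintro}\label{thm.weighted}
For every fixed even $d\geq 4$, we have
\[
g_d(n)=O\left(\Bigl(\frac{\log\log n}{\log n}\Bigr)^{\frac{d(d-2)}{2(d-1)}}\right).
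\]
In particular, the exponent for weighted boxes in $\R^4$ is at least $4/3$.
\end{thmintro}

We do not determine the exact exponent for arbitrary boxes. However, we do show that $\lfloor (d-1)/2\rfloor$ is the exact exponent, in terms of the length of the words, for the families whose disjointness is certified by their coordinate projections. The precise statement is Theorem \ref{thm.certified}, and its proof rests on Tucker's lemma.

The description of cuts by reading procedures is related to two earlier lines of work. In multiparameter optimal stopping, one distinguishes between stopping points and the points that are reached by a tactic \cite{KrengelSucheston}, \cite{MandelbaumVanderbei}. In query complexity, one compares subcube partitions with decision trees \cite{Kothari}. We will not need results from either subject.

\subsection*{Content of the paper}
In Section \ref{section.prelims}, we recall the proof of \eqref{eq.halving} and translate cuts into reading rules. The boxes are constructed in Section \ref{section.marked}, and Theorem \ref{thm.main} is proven in Section \ref{section.proof}. Section \ref{section.weighted} contains the proof of Theorem \ref{thm.weighted}. In Section \ref{section.outlook}, we prove the matching bound for certified families and state what remains open.

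\subsection*{Conventions}
\begin{itemize}
\item We write $[d]=\{1,\dotsc,d\}$. Implicit constants may depend on $d$, unless stated otherwise.
\item A \textit{box} is a product of $d$ non-empty bounded open intervals. All hyperplanes are orthogonal to a coordinate axis. The reader who prefers disjoint closed boxes may shrink the boxes in our examples slightly, which does not change the subfamilies that can be separated.
\end{itemize}

\section{Preliminaries}\label{section.prelims}

\subsection{Separable families}
The families that can be saved entirely have the following recursive description.

\begin{definition}
A finite family $\cS$ of disjoint boxes is \textit{separable} if it has at most one member, or if there is a hyperplane that meets no member of $\cS$ such that the subfamilies on its two sides are both non-empty and separable.
\end{definition}

By induction, every subfamily of a separable family is separable. The number $nf_d(n)$ is the minimum, over all families of $n$ disjoint boxes in $\R^d$, of the size of a largest separable subfamily. The number $g_d(n)$ is defined in the same way, using weights of total sum one. For completeness, we recall why \eqref{eq.halving} holds (cf.\ \cite{PachTardos}, \cite{KhanPittu}).

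\begin{proposition}
Any family of at most $n$ disjoint boxes in $\R^d$ is a union of $\lambda^{d-1}$ separable subfamilies, where $\lambda=1+\lfloor\log_2 n\rfloor$.
\end{proposition}
\begin{proof}
We use induction on $d$ and $n$. The cases $d=1$ and $n=1$ are clear. Otherwise, let $c$ be a median of the last coordinates of the centers of the boxes. The boxes that meet the hyperplane $x_d=c$ have disjoint projections to $\R^{d-1}$, so they form a union of $\lambda^{d-2}$ separable families. On each side of the hyperplane there are at most $n/2$ other boxes, which form a union of $(\lambda-1)^{d-1}$ separable families. We may unite the families from the two sides in pairs. Finally, $\lambda^{d-2}+(\lambda-1)^{d-1}\leq\lambda^{d-1}$.
\end{proof}

\subsection{Words and reading rules}
Fix a finite alphabet and identify it with $\{0,\dotsc,b-1\}$, where $b\geq 2$. To a word $c=c_1\dotsm c_s$ of length $|c|=s\geq 0$, we associate the open interval $I(c)$ of length $b^{-s}$ with left endpoint $\sum_i c_ib^{-i}$. Two such intervals meet precisely when one of the words is a prefix of the other.

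\begin{definition}
A \textit{tuple} is a sequence $u=(u^1,\dotsc,u^d)$ of finite words. Its \textit{shape} is $(|u^1|,\dotsc,|u^d|)$, its \textit{length} is $|u|=\sum_a|u^a|$, and its box is
\[
I(u^1)\times\dotsb\times I(u^d).
\]
We say that $u$ \textit{extends} $w$ if $w^a$ is a prefix of $u^a$ for all $a$. A set of tuples is called \textit{disjoint} or \textit{separable} if the corresponding family of boxes is.
\end{definition}

\begin{example}
Write $\emptyset$ for the empty word. The binary tuples
\[
(0,1,\emptyset),\qquad(\emptyset,0,1),\qquad(1,\emptyset,0)
\]
form the classical configuration of three interlocked rods. They are disjoint. They are not separable, since in each direction one of them spans the unit cube.
\end{example}

\begin{definition}
A \textit{reading rule} is a function $\tau$ from the set of tuples to $[d]$. Let $x$ be a sequence of $d$ finite or infinite words. The \textit{run} of $\tau$ on $x$ is the sequence of tuples $w_0,w_1,\dotsc$, where $w_0$ consists of empty words, and $w_{N+1}$ is obtained from $w_N$ by appending the next letter of $x^a$ to $w_N^a$, for $a=\tau(w_N)$. The run stops if there is no such letter. We say that $\tau$ \textit{reads} a tuple $u$ if $u$ occurs in the run of $\tau$ on $u$.

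A \textit{node} of $\tau$ is a tuple that occurs in some run.
\end{definition}

There are exactly $b^N$ nodes of length $N$. If $w$ is a node, then the run on $x$ passes through $w$ if and only if $x$ extends $w$, and the part of the run up to $w$ depends only on $w$.

\begin{lemma}\label{lemma.reading}
For every separable set $\cS$ of tuples, there is a reading rule that reads all members of $\cS$.
\end{lemma}
\begin{proof}
For a tuple $w$, let $\cS(w)$ be the set of members of $\cS$ that extend $w$. Suppose that $\cS(w)$ has at least two members. Since it is separable, there is a hyperplane $x_a=c$ that meets none of its boxes and has such boxes on both sides. Then $c\in I(w^a)$, so that no $u\in\cS(w)$ has $u^a=w^a$. We set $\tau(w)=a$. If $\cS(w)=\{u\}$ with $u\neq w$, we let $\tau(w)$ be an index $a$ with $u^a\neq w^a$. In the remaining cases, $\tau(w)$ is arbitrary. By construction, the run on $u\in\cS$ cannot stop before it reaches $u$.
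\end{proof}

\subsection{Aligned vectors}
From now on, we fix $d\geq 3$ and put
\[
m=\lceil d/2\rceil.
\]
Thus $2\leq m\leq d-1$ and $m-1=\lfloor(d-1)/2\rfloor$. Let $q\geq d$ be a power of two, and choose distinct elements $\xi_1,\dotsc,\xi_d$ of the field $\Fq$.

\begin{definition}
Let $A\subset[d]$. A vector $(y_a)_{a\in A}$ with entries in $\Fq$ is \textit{aligned} if there is a polynomial $\varphi$ of degree at most $m-2$ with $y_a=\varphi(\xi_a)$ for all $a\in A$.
\end{definition}

The following two consequences of Lagrange interpolation are the basis of Shamir's scheme \cite{Shamir}.

\begin{lemma}\label{lemma.shamir}
\leavevmode
\begin{enumerate}
\item If $\varphi$ is a uniformly random polynomial of degree at most $m-2$, then any $m-1$ of the values $\varphi(\xi_a)$ are independent and uniformly distributed.
\item If $|A|=m$ and all entries of $(y_a)_{a\in A}$ but one are given, then exactly one value of the remaining entry makes the vector aligned.
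\end{enumerate}
\end{lemma}

\section{Marked tuples and their boxes}\label{section.marked}

Fix an integer $L\geq d$, and let $q$ be the power of two with $L^m\leq q<2L^m$. In this section and the next, the alphabet is $\Fq$.

\begin{definition}
Let $u$ be a tuple of non-empty words. A \textit{selection} in $u$ consists of a set $A\subset[d]$ of size $m$ and a position $1\leq i_a\leq|u^a|$ for each $a\in A$. It is \textit{terminal} if $i_a=|u^a|$ for all $a\in A$. It is a \textit{match} if the vector of letters $(u^a_{i_a})_{a\in A}$ is aligned.

We call $u$ \textit{marked} if the vector of the last letters of its $d$ words is aligned. We call $u$ \textit{clean} if it is marked and all of its matches are terminal. The set of clean tuples of length $L$ is denoted by $\cF_L$.
\end{definition}

Thus the matches of a clean tuple are exactly its terminal selections. The boxes of $\cF_L$ are dyadic and all have volume $q^{-L}$.

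\begin{example}
For $d=3$ and $d=4$, the aligned vectors are the constant ones. A tuple is clean if all of its words end in the same letter, and there are no other coincidences between letters of different words. For $d=5$ and $d=6$, we may view a letter $y$ of the $a$'th word as the point $(\xi_a,y)$ of the plane $\Fq^2$. A tuple is clean if its last letters are collinear, and no other three letters from three different words are collinear.
\end{example}

\begin{lemma}\label{lemma.rigid}
Let $u$ and $v$ be clean, and let $A\subset[d]$ have at least $m$ elements. If $u^a$ is a prefix of $v^a$ for all $a\in A$, then $u^a=v^a$ for all $a\in A$.
\end{lemma}
\begin{proof}
We may assume that $|A|=m$. The terminal selection of $u$ on $A$ is a match in $u$. The same letters occur at the same positions in $v$, so it is a match in $v$ as well. Hence it is terminal in $v$.
\end{proof}

\begin{proposition}\label{prop.disjoint}
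The set $\cF_L$ is disjoint.
\end{proposition}
\begin{proof}
Suppose that the boxes of $u,v\in\cF_L$ meet. For each $a$, one of the words $u^a$ and $v^a$ is a prefix of the other. After exchanging $u$ and $v$ if necessary, the set $A$ of all $a$ for which $u^a$ is a prefix of $v^a$ has at least $\lceil d/2\rceil=m$ elements. By Lemma \ref{lemma.rigid}, the tuples agree on $A$. It follows that $u$ extends $v$. Since they have the same length, $u=v$.
\end{proof}

Let $\Sigma$ be the set of vectors of $d$ positive integers with sum $L$, so that $|\Sigma|=\binom{L-1}{d-1}$. For each $s\in\Sigma$, the number of marked tuples of shape $s$ is
\[
M:=q^{L-d+m-1}.
\]

\begin{proposition}\label{prop.count}
We have $\frac12M\binom{L-1}{d-1}\leq|\cF_L|\leq(4L^m)^L$.
\end{proposition}
\begin{proof}
Choose a marked tuple of a given shape uniformly at random. A non-terminal selection involves a letter that is not the last letter of its word. This letter is uniform and independent of all the others, so the selection is a match with probability $1/q$ by Lemma \ref{lemma.shamir}(2). There are at most $\binom Lm\leq q/2$ selections. Hence at least half of the marked tuples of each shape are clean. The upper bound follows from $|\Sigma|\leq 2^L$ and $M\leq q^L$.
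\end{proof}

\section{Proof of the main theorem}\label{section.proof}

We will deduce Theorem \ref{thm.main} from the following explicit estimate.

\begin{theorem}\label{thm.explicit}
Every separable subset of $\cF_L$ has at most $2^dd^mL^{1-m}\,|\cF_L|$ members.
\end{theorem}

By Lemma \ref{lemma.reading}, it is enough to bound the number of marked tuples that are read by a single rule. We do so by inspecting each run just before it completes $m$ words.

\begin{proposition}\label{prop.read}
A reading rule reads at most
\[
2^{d-1}LM\binom{L-m-1}{d-m-1}
\]
marked tuples of length $L$.
\end{proposition}
\begin{proof}
Let $\tau$ be a reading rule. For $s\in\Sigma$, let $D_s$ be the set of nodes $w$ of $\tau$ such that
\begin{enumerate}
\item $|w^a|\leq s_a$ for all $a$, with equality for exactly $m-1$ indices $a$,
\item $|w^a|=s_a-1$ for $a=\tau(w)$.
\end{enumerate}
Suppose that $\tau$ reads a tuple $u$ of shape $s$. During the run, the number of completely read words increases from $0$ to $d$ in steps of at most one. Hence $u$ extends a member of $D_s$.

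A node $w\in D_s$ prescribes $|w|$ letters of a tuple of shape $s$, of which only $m-1$ are last letters. By Lemma \ref{lemma.shamir}(1), exactly $Mq^{-|w|}$ marked tuples of shape $s$ extend $w$. The number that we have to bound is therefore at most
\begin{equation}\label{eq.sum}
M\sum_{s\in\Sigma}\ \sum_{w\in D_s}q^{-|w|}.
\end{equation}

We now fix a node $w$ and count the shapes $s$ with $w\in D_s$. There are at most $2^{d-1}$ choices for the set of $m-1$ indices in (1). This set does not contain $\tau(w)$. Once it is chosen, conditions (1) and (2) determine $m$ entries of $s$. The other $d-m\geq1$ entries are positive integers whose sum is a prescribed number, which is at most $L-m$. Thus there are at most $\binom{L-m-1}{d-m-1}$ choices for them.

Every node that occurs in \eqref{eq.sum} has length less than $L$. As there are $q^N$ nodes of length $N$, the sum of $q^{-|w|}$ over all nodes of length less than $L$ equals $L$. The result follows by exchanging the order of summation.
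\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.explicit}]
Since $d\leq L$, we have
\[
\binom{L-m-1}{d-m-1}\Big/\binom{L-1}{d-1}=\prod_{i=1}^m\frac{d-i}{L-i}\leq\Bigl(\frac dL\Bigr)^m.
\]
Now combine Lemma \ref{lemma.reading}, Proposition \ref{prop.read} and the lower bound in Proposition \ref{prop.count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $n$ be large, and let $L$ be the largest integer with $(4L^m)^L\leq\sqrt n$. Then $L=\Theta(\log n/\log\log n)$. By Propositions \ref{prop.disjoint} and \ref{prop.count}, the set $\cF_L$ gives $n_0\leq\sqrt n$ disjoint boxes in the unit cube. Place $\lfloor n/n_0\rfloor$ translates of this family in disjoint cubes, and add fewer than $n_0$ boxes elsewhere to obtain exactly $n$ disjoint boxes. A separable subfamily meets each translate in a separable family. By Theorem \ref{thm.explicit}, it has at most
\[
2^dd^mL^{1-m}n+\sqrt n=O\left(n\Bigl(\frac{\log\log n}{\log n}\Bigr)^{m-1}\right)
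\]
members.
\end{proof}

\begin{remark}
Theorem \ref{thm.explicit} also applies when the dimension grows. For $L=16d$, it gives a family of at most $\exp(Cd^2\log d)$ disjoint boxes in $\R^d$, with an absolute constant $C$, in which no more than a fraction $16d\,2^{-d}$ is separable.
\end{remark}

\section{Weighted boxes in even dimensions}\label{section.weighted}

Throughout this section, $d=2m\geq4$. We will write the lengths of the words in base $\ell$ and hide their digits in $d$ rounds. Round $r$ involves the $2m-1$ coordinates in
\[
K_r:=[d]\setminus\{r\}.
\]
Thus there are $d$ rounds, whereas each length has only $d-1$ digits. The marks of a later round should not help a reading rule with an earlier round. For this reason, we mask them with a key that is distributed over all the marks of the preceding round.

\subsection{The construction}
Fix an integer $\ell\geq3$ and put $L=\ell^{d-1}$. Let $q$ be the least power of two with $q\geq2^{d+1}dL^m$. The alphabet is now $\Fq\times\Fq^d$. We refer to the two components of a letter as its \textit{value} and its \textit{tag}.

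\begin{construction}\label{constr.positions}
A \textit{digit array} $t$ consists of numbers $t_{r,a}\in\{1,\dotsc,\ell-1\}$ for $r\in[d]$ and $a\in K_r$. For such $r$ and $a$, let
\[
B_{r,a}=\ell^{\,|\{j\,\mid\, r<j\leq d,\ j\neq a\}|}.
\]
For $0\leq r\leq d$ and $a\in[d]$, we put
\[
p_{r,a}=\sum_{1\leq j\leq r,\ j\neq a}t_{j,a}B_{j,a},\qquad s_a=p_{d,a}.
\]
The numbers $t_{r,a}$ with $r\neq a$ are the base $\ell$ digits of $s_a$. In particular, the shape $s$ determines $t$, we have $s_a<L$, and
\begin{equation}\label{eq.block}
p_{r,a}\leq s_a<p_{r,a}+B_{r,a}\qquad\text{for }a\in K_r.
\end{equation}
For $a\in K_r$, we call position $p_{r,a}$ of the $a$'th word a \textit{special position of round $r$}. In each word, the special positions increase strictly with the round.

For a tuple $u$ of shape $s$, we define \textit{keys} $\kappa_1,\dotsc,\kappa_d\in\Fq^d$ as follows. We set $\kappa_1=0$, and $\kappa_{r+1}$ is the sum of the tags of $u$ at the special positions of round $r$.
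\end{construction}

\begin{definition}
Let $u$ be a tuple whose shape comes from a digit array, and write $y^a_i$ for the value at position $i$ of $u^a$. An \textit{$r$-selection} consists of a set $A\subset K_r$ of size $m$ and a position $1\leq i_a\leq|u^a|$ for each $a\in A$. It is \textit{regular} if $i_a=p_{r,a}$ for all $a\in A$. It is an \textit{$r$-match} if the vector $(y^a_{i_a}-\kappa_r(a))_{a\in A}$ is aligned.

We let $\cG_\ell$ be the set of those $u$ for which, for every $r\in[d]$, the $r$-matches are exactly the regular $r$-selections.
\end{definition}

\begin{proposition}\label{prop.disjoint-weighted}
The set $\cG_\ell$ is disjoint.
\end{proposition}
\begin{proof}
Suppose that the boxes of $u,v\in\cG_\ell$ meet, so that $u$ and $v$ have the same letter at every position that they both contain. Let $t$ and $t'$ be their digit arrays. We show by induction on $r$ that $t_{r,a}=t'_{r,a}$ for all $a\in K_r$.

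By the induction hypothesis, the special positions of the earlier rounds agree. Hence $u$ and $v$ have the same key $\kappa_r$. Suppose that $t_{r,a}\leq t'_{r,a}$ for all $a$ in a set $A\subset K_r$ of size $m$. Then $v$ contains the positions of the regular $r$-selection of $u$ on $A$, and these form an $r$-match in $v$. This match must be regular, so $t_{r,a}=t'_{r,a}$ on $A$. The same conclusion follows for all larger sets $A$, and also with $u$ and $v$ exchanged.

Since $|K_r|=2m-1$, we may assume that $t_{r,a}\leq t'_{r,a}$ for at least $m$ indices. Equality then holds for all of these indices. Thus $t'_{r,a}\leq t_{r,a}$ on $K_r$, and a second application gives equality on $K_r$. This completes the induction. We conclude that $u$ and $v$ have the same shape, and hence $u=v$.
\end{proof}

The weights will come from the following random tuple.

\begin{construction}\label{constr.random}
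Choose the following data uniformly and independently: a digit array $t$, polynomials $\varphi_1,\dotsc,\varphi_d$ of degree at most $m-2$, and the letters of a sequence $X_0$ of $d$ infinite words. Define the keys from $t$ and the tags of $X_0$ as in Construction \ref{constr.positions}. For $r\in[d]$, let $X_r$ be obtained from $X_{r-1}$ by replacing the value at position $p_{r,a}$ of the $a$'th word by
\[
\varphi_r(\xi_a)+\kappa_r(a),\qquad a\in K_r.
\]
The tags are never changed. Finally, let $U$ be the tuple of shape $s$ that $X_d$ extends.
\end{construction}

\begin{lemma}\label{lemma.clean-weighted}
We have $\Prob(U\in\cG_\ell)\geq1/2$.
\end{lemma}
\begin{proof}
We condition on $t$. Every regular $r$-selection in $U$ is an $r$-match. We claim that an irregular $r$-selection, on a set $A$, is an $r$-match with probability $1/q$.

If one of its positions is not special for any round, then the value there is uniform and independent of the other values and of the keys. The claim follows from Lemma \ref{lemma.shamir}(2). Otherwise, some round $j\neq r$ supplies at least one of its positions. If it supplies at most $m-1$ of them, then we condition on everything except $\varphi_j$ and apply both parts of Lemma \ref{lemma.shamir}. If it supplies all $m$, then the selection is an $r$-match if and only if $(\kappa_j(a)-\kappa_r(a))_{a\in A}$ is aligned. The keys $\kappa_2,\dotsc,\kappa_d$ are sums of disjoint sets of tags, so they are independent and uniform. Hence $\kappa_j-\kappa_r$ is uniform, and the claim follows again.

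There are at most $d\,2^dL^m\leq q/2$ selections in all rounds together.
\end{proof}

\subsection{Reading in rounds}
Each round costs a reading rule a factor
\[
\varepsilon:=2^dm(\ell-1)^{1-m}.
\]

\begin{proposition}\label{prop.read-weighted}
A reading rule reads $U$ with probability at most $\varepsilon^d$.
\end{proposition}
\begin{proof}
Fix a rule $\tau$. Let $t$ be a digit array and let $w_0,w_1,\dotsc$ be the run on a sequence of infinite words. Write $T_r$ for the least $N$ such that $w_N$ contains $m$ special positions of round $r$. We say that the run \textit{passes round $r$} if $T_r$ exists and
\[
|w^a_{T_r}|<p_{r,a}+B_{r,a}\qquad\text{for all }a\in K_r.
\]
This condition involves only the shapes of $w_0,\dotsc,w_{T_r}$ and the digits of the rounds $1,\dotsc,r$. For $0\leq R\leq d$, put
\[
\pi_R=\Prob(\text{the run on $X_R$ passes the rounds }1,\dotsc,R).
\]
Then $\pi_0=1$. If $\tau$ reads $U$, then the run on $X_d$ passes all rounds by \eqref{eq.block}. Thus it suffices to show that $\pi_R\leq\varepsilon\pi_{R-1}$ for $R\geq1$.

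We first claim that the marks of round $R$ may be removed:
\begin{equation}\label{eq.blind}
\pi_R=\Prob(\text{the run on $X_{R-1}$ passes the rounds }1,\dotsc,R).
\end{equation}
To see this, we condition on $t$. A node $w$ determines the run up to $w$, as well as the shape of the next tuple. Hence we can define $D$ to be the set of nodes $w$ such that the runs through $w$ pass the rounds $1,\dotsc,R$ with $\max_{r\leq R}T_r=|w|+1$. The run on $x$ passes these rounds if and only if $x$ extends a member of $D$, and this member is then unique. So it is enough to show that $X_R$ and $X_{R-1}$ extend a given $w\in D$ with the same probability.

The sequences $X_R$ and $X_{R-1}$ differ only in their values at the special positions of round $R$. Consider those values whose positions lie in $w$. In $X_{R-1}$, they are jointly uniform, and independent of all other values and all tags at the positions of $w$. We have to check that the same is true in $X_R$. Choose $r\leq R$ with $T_r=|w|+1$, so that $w$ contains exactly $m-1$ special positions of round $r$.
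\begin{itemize}
\item If $r=R$, the assertion follows from Lemma \ref{lemma.shamir}(1), applied to $\varphi_R$.
\item Suppose that $r<R$. If $a\neq r$ and $w^a$ contains a special position of round $R-1$, then it also contains one of round $r$. Therefore $w$ contains at most $m$ special positions of round $R-1$. Since $m<2m-1$, one of the special positions of that round lies outside $w$. The tag there is a summand of $\kappa_R$. It is independent of the other tags, of $\varphi_R$, and of the values of $X_{R-1}$. Conditionally on all of these data, $\kappa_R$ is thus uniform, and so is the vector $(\varphi_R(\xi_a)+\kappa_R(a))_{a\in K_R}$.
\end{itemize}
This proves \eqref{eq.blind}.

We now drop the conditioning on $t$, and condition instead on $X_{R-1}$ and the digits of the rounds $1,\dotsc,R-1$. These determine the run on $X_{R-1}$ and whether it passes the first $R-1$ rounds. The digits $t_{R,a}$ are still independent and uniform. If the run passes round $R$, then there are a time $N$ and a set $A\subset K_R$ of size $m$ such that
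\[
t_{R,a}=\left\lfloor\frac{|w_N^a|-p_{R-1,a}}{B_{R,a}}\right\rfloor\qquad\text{for all }a\in A.
\]
For a fixed $A$, the vector on the right is non-decreasing in $N$ in each coordinate. Hence it takes at most $m(\ell-1)$ values in $\{1,\dotsc,\ell-1\}^A$. Summing over $A$, we find that round $R$ is passed with conditional probability at most $2^dm(\ell-1)/(\ell-1)^m=\varepsilon$. Together with \eqref{eq.blind}, this gives $\pi_R\leq\varepsilon\pi_{R-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.weighted}]
The boxes of $\cG_\ell$ are disjoint by Proposition \ref{prop.disjoint-weighted}. Give $u\in\cG_\ell$ the weight $\Prob(U=u\mid U\in\cG_\ell)$. By Lemma \ref{lemma.reading}, Lemma \ref{lemma.clean-weighted} and Proposition \ref{prop.read-weighted}, a separable subfamily has weight at most
\[
2\varepsilon^d=O(\ell^{-d(m-1)})=O\bigl(L^{-\frac{d(d-2)}{2(d-1)}}\bigr).
\]
All words have length less than $L$, so $|\cG_\ell|\leq(q^{d+1}+1)^{dL}=\exp(O(L\log L))$. Given a large $n$, we can therefore choose $\ell$ such that $|\cG_\ell|\leq n$ and $L=\Omega(\log n/\log\log n)$. We then add boxes of weight zero outside the unit cube until there are $n$ boxes.
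\end{proof}

\section{Outlook: the exact exponent}\label{section.outlook}

The disjointness of $\cF_L$ was deduced from Lemma \ref{lemma.rigid}, which is a statement about projections to $m$ coordinates. One could try to improve Theorem \ref{thm.main} by replacing the sets of size $m$ with a less symmetric system of sets. We now show that this is impossible.

\begin{definition}
Let $\cF$ be a finite set of tuples over any finite alphabet. A non-empty set $H\subset[d]$ is \textit{rigid} for $\cF$ if the projection to $\R^H$ of a box of $\cF$ is never properly contained in the projection of another. We call $\cF$ \textit{certified} if, for all disjoint $P,Q\subset[d]$ that are not both empty, some rigid set meets exactly one of $P$ and $Q$.
\end{definition}

A certified set is disjoint. Indeed, suppose that the boxes of $u\neq v$ meet. Let $P$ and $Q$ be the sets of indices at which the word of $u$ is, respectively, shorter and longer than the word of $v$. A set that meets exactly one of $P$ and $Q$ cannot be rigid.

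\begin{example}
The set $\cF_L$ is certified. Namely, all sets of size $m$ are rigid by Lemma \ref{lemma.rigid}. If $|Q|\leq|P|$, then $P$ is non-empty and $|Q|\leq d-m$, so that some set of size $m$ meets $P$ and avoids $Q$.
\end{example}

\begin{theorem}\label{thm.certified}
Let $\cF$ be a certified set of tuples whose words have length at most $L$. Then $\cF$ is a union of $(L+1)^{\lfloor(d-1)/2\rfloor}$ separable subsets.
\end{theorem}

Together with Theorem \ref{thm.explicit}, this shows that the fraction that can be saved in the worst certified family is of order exactly $L^{-\lfloor(d-1)/2\rfloor}$, with or without weights, and that $\cF_L$ attains this order.

We will use the octahedral form of Tucker's lemma (see \cite{Matousek}), which states the following. Suppose that $\lambda$ assigns a label in $\{\pm1,\dotsc,\pm N\}$ to each pair $(P,Q)$ of disjoint subsets of $[d]$ that are not both empty. Suppose also that $\lambda(Q,P)=-\lambda(P,Q)$, and that $\lambda(P,Q)\neq-\lambda(P',Q')$ whenever $P\subset P'$ and $Q\subset Q'$. Then $N\geq d$.

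Let us call a sequence of sets \textit{growing} if none of its terms is contained in the union of the preceding ones.

\begin{lemma}\label{lemma.tucker}
If $\cF$ is certified, then there is a growing sequence of at least $(d+1)/2$ rigid sets.
\end{lemma}
\begin{proof}
For $P\subset[d]$, let $Z(P)$ be the union of the rigid sets that avoid $P$. Let $h(P)$ be the maximal length of a growing sequence of such sets, and put $k=h(\emptyset)$. If $P\subset P'$, then $Z(P')\subset Z(P)$ and $h(P')\leq h(P)$. Moreover,
\begin{equation}\label{eq.strict}
h(P')=h(P)\quad\Longrightarrow\quad Z(P')=Z(P).
\end{equation}
Indeed, a rigid set that avoids $P$ and is not contained in $Z(P')$ can be appended to any growing sequence for $P'$.

Let $P$ and $Q$ be disjoint and not both empty. If a rigid set meets $P$ and avoids $Q$, then $Z(Q)$ meets $P$, whereas $Z(P)$ does not. By symmetry, and since $\cF$ is certified, we always have $Z(P)\neq Z(Q)$. Fix a linear order on the subsets of $[d]$, and define
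\[
\lambda(P,Q)=\pm\bigl(2k-h(P)-h(Q)\bigr),
\]
where the sign is positive if $Z(P)$ precedes $Z(Q)$.

The numbers $h(P)$ and $h(Q)$ are not both equal to $k$, because \eqref{eq.strict} would give $Z(P)=Z(\emptyset)=Z(Q)$. They are not both zero, because $Z(P)$ and $Z(Q)$ would be empty. Hence $1\leq|\lambda(P,Q)|\leq2k-1$. Clearly $\lambda(Q,P)=-\lambda(P,Q)$. Finally, suppose that $P\subset P'$ and $Q\subset Q'$, and that the two labels have the same absolute value. Then $h(P)=h(P')$ and $h(Q)=h(Q')$, so the labels have the same sign by \eqref{eq.strict}. Tucker's lemma now gives $2k-1\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.certified}]
Let $H_1,\dotsc,H_k$ be a sequence as in Lemma \ref{lemma.tucker}. Choose $a_i\in H_i$ outside the preceding sets, and put $G=[d]\setminus\{a_1,\dotsc,a_k\}$. Then $|G|\leq\lfloor(d-1)/2\rfloor$ and
\[
H_i\subset G\cup\{a_1,\dotsc,a_i\}.
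\]
We partition $\cF$ according to the lengths $(|u^a|)_{a\in G}$. There are at most $(L+1)^{|G|}$ classes, and we claim that each of them is separable.

Let $\cS$ be a subset of a class, with at least two members. By induction on $|\cS|$, it suffices to find an index $a$ such that the intervals $I(u^a)$, $u\in\cS$, are pairwise equal or disjoint, and not all equal. Indeed, we can then cut at the right endpoint of the leftmost interval. If the members of $\cS$ do not all agree at some $a\in G$, then this index will do, since their words there have equal length. Otherwise, let $i$ be minimal such that they do not all agree at $a_i$. Then they agree on $H_i\setminus\{a_i\}$. Since $H_i$ is rigid, none of the intervals $I(u^{a_i})$ is properly contained in another, and we may take $a=a_i$.
\end{proof}

Not every disjoint set of tuples is certified. In fact, the proof of Theorem \ref{thm.weighted} shows that the conclusion of Theorem \ref{thm.certified} fails for $\cG_\ell$ when $\ell$ is large. For arbitrary boxes, a factor of about two remains between our exponents and the one in \eqref{eq.halving}. We leave the following open.

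\begin{question}
Is $g_d(n)\geq(\log n)^{-(d-1)/2-o(1)}$ for every $d\geq5$? By Theorem \ref{thm.main}, this would determine the exponents of both $f_d$ and $g_d$ for all odd $d\geq 5$.
\end{question}

\begin{thebibliography}{99}

\bibitem{Abed}
F. Abed, P. Chalermsook, J. Correa, A. Karrenbauer, P. P\'erez-Lantero, J. A. Soto and A. Wiese, \textit{On guillotine cutting sequences}, APPROX/RANDOM 2015, LIPIcs \textbf{40}, 1--19.

\bibitem{deBerg}
M. de Berg, D. Kar, A. Khan and R. Kundu, \textit{On linear-size guillotine-separable subsets of fat convex objects, disks, and squares}, arXiv:2607.24147, 2026.

\bibitem{Chalermsook}
P. Chalermsook, A. Kugelmann, L. Orgo, S. Uniyal and M. Zarsav, \textit{An improved guillotine cut for squares}, WADS 2025, LIPIcs \textbf{349}, Article 16.

\bibitem{GRR}
R. Gajjala, R. Raman and S. Ray, \textit{Guillotine cuts for rectangle packings and independent sets}, arXiv:2612.06102, 2026.

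\bibitem{KhanPittu}
A. Khan and M. R. Pittu, \textit{On guillotine separability of squares and rectangles}, APPROX/RANDOM 2020, LIPIcs \textbf{176}, 47:1--47:22.

\bibitem{Kothari}
R. Kothari, D. Racicot-Desloges and M. Santha, \textit{Separating decision tree complexity from subcube partition complexity}, arXiv:1504.01339, 2015.

\bibitem{KrengelSucheston}
U. Krengel and L. Sucheston, \textit{Stopping rules and tactics for processes indexed by a directed set}, J. Multivariate Anal. \textbf{11} (1981), 199--229.

\bibitem{MandelbaumVanderbei}
A. Mandelbaum and R. J. Vanderbei, \textit{Optimal stopping and supermartingales over partially ordered sets}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 253--264.

\bibitem{Matousek}
J. Matou\v{s}ek, \textit{A combinatorial proof of Kneser's conjecture}, Combinatorica \textbf{24} (2004), 163--170.

\bibitem{PachTardos}
J. Pach and G. Tardos, \textit{Cutting glass}, Discrete Comput. Geom. \textbf{24} (2000), 481--495.

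\bibitem{Shamir}
A. Shamir, \textit{How to share a secret}, Comm. ACM \textbf{22} (1979), 612--613.

\end{thebibliography}

\end{document}
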